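\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}_p}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\col}{\colon}

\title{Brauer induction and chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Brauer's theorem, the $K$-theory of the classifying spaces of finite
groups is generated, under pullback and transfer, by the $K$-theory of
$BU(1)$. We show that a $p$-complete complex oriented cohomology theory has
this property if and only if it is $K(1)$-local. For all other such theories
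the failure cannot be repaired by adding Chern classes and the characteristic
classes of finitely many further compact Lie groups, even if products and norms
are allowed. For complex cobordism and for Morava $E$-theory of height at least
two, this remains true modulo torsion. The results hold at every prime.
\end{abstract}
\maketitle

\section{Introduction}

Brauer's induction theorem says that every character of a finite group $G$ is
an integral combination of characters induced from homomorphisms $H\rarr U(1)$,
for subgroups $H$ of $G$ \cite{bra}. Its proof has two parts. The first
reduces the problem to subgroups that are close to being $p$-groups. The second
treats these subgroups, and rests on the fact that the irreducible
representations of a $p$-group are monomial.

Fausk extended the first part to compact Lie groups and to a large class of
equivariant cohomology theories, and obtained restriction theorems for the
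Borel cohomology of every complex oriented ring spectrum $E$ \cite{fau}. These
theorems give no integral information when $G$ is a finite $p$-group. This
paper concerns the second part. We ask whether there are universal classes from
which all of $E^*(BG)$ can be induced.

We give the question a generous interpretation. An \emph{induction system} in
$E$ is a collection of subrings $S(G)\subset E^*(BG)$, one for each compact Lie
group $G$, which contain $E^*$ and are closed under pullback along
homomorphisms and under transfer. If $E$ has norms, that is, multiplicative
transfers, we may require closure under these as well. Fix a prime $p$. Let
$K(n)$ be Morava $K$-theory at $p$, with $K(\infty)=H\ff$.

\begin{thm}\label{main}
Let $E$ be a $p$-complete complex oriented ring spectrum. The following are
equivalent.
\begin{enumerate}
\item $K(n)_*E=0$ for all $2\leq n\leq\infty$.
\item $E$ is $K(1)$-local.
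\item For every finite group $G$, the group $E^*(BG)$ is generated by the
classes $\tr_H^G\lambda^*y$, where $H\leq G$, $\lambda\col H\rarr U(1)$, and
$y\in E^*(BU(1))$.
\item There are compact Lie groups $K_1,\dots,K_s$ such that the induction
system generated by the rings $E^*(BK_i)$ and by all Chern classes contains
$E^*(BG)$ for every finite $p$-group $G$.
\end{enumerate}
\end{thm}

The main implication is from (4) to (1). We prove it in the following stronger
form.

\begin{thm}\label{obstruction}
Let $\ccc$ be a class of compact Lie groups whose finite $p$-subgroups have
bounded derived length. There are a finite $p$-group $G$, a subgroup
$A\cong\zz/p\times\zz/p$ of $G$, and a class $r\in MU^{2p+2}(BG)$ with the
following property.

Let $E$ be a complex oriented ring spectrum with $K(n)_*E\neq0$ for some
$2\leq n\leq\infty$. Let $S$ be the induction system generated by all Chern
classes and by $E^*(BK)$ for $K\in\ccc$, closed under norms if $E$ has norms.
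Then no element of $S(G)$ agrees with the image of $r$ on the
$(2p+2)$-skeleton of $BA$.
\end{thm}

Any finite set of compact Lie groups satisfies the hypothesis on $\ccc$. The
theorem applies to $MU$, $BP$, $ku$, $H\zz$ and $H\ff$, and to $K(n)$ and
Morava $E$-theory $E_n$ for $n\geq2$. One group and one class serve for all of
them. For $MU$, $BP$ and $E_n$ the ring $E^*(BA)$ is torsion free, so $S(G)$
does not even surject onto the even part of $E^*(BG)$ modulo torsion. In
particular, $G\mapsto E_n^0(BG)/\text{torsion}$ is not a finitely generated
global power functor over $E_n^0$ when $n\geq2$.

In section \ref{systems} we construct an induction system that contains all the
classes allowed in Theorem \ref{obstruction}. Modulo transfers, its classes of
low skeletal filtration see only a bounded part of the derived series of a
group. In section \ref{groups} we construct $p$-groups with a homology class of
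degree $2p+2$ that is killed by all transfers and is supported arbitrarily deep
in the derived series. Theorem \ref{obstruction} is proved in section
\ref{high}, and Theorem \ref{main} in section \ref{low}. Section \ref{apps}
gives consequences for infinite loop spaces and for Chow rings.

The problem goes back to Hopkins, Kuhn, and Ravenel \cite{hkr}. They proved an
Artin theorem for complex oriented theories, and they introduced transferred
Euler classes as the analogue of monomial characters. They called a group good
when these classes span its Morava $K$-theory. Kriz, and Kriz and Lee, found
$p$-groups for odd $p$ whose Morava $K$-theory is nonzero in odd degrees, and
which are therefore not good \cite{kri,kle}. Guillot found a $2$-group whose
Chow ring is not generated by transferred Euler classes \cite{gui}; see also
\cite{tot}. These examples leave room for a Brauer theorem with a few more
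generators, or with power operations, or modulo torsion. Theorem
\ref{obstruction} rules out all three, separately and together. It does not
rule out infinite generating families outside its hypothesis; see Remark
\ref{scope}.

At height one, Segal extended Brauer's theorem to compact Lie groups
\cite{seg1}. He also gave it the form of a splitting of infinite loop spaces
\cite{seg2}, as did Becker \cite{bec}. Schwede has recently obtained global
equivariant refinements of this splitting and of Snaith's theorem
\cite{sch1,sch2}. The positive part of Theorem \ref{main} is a short deduction
from Brauer's theorem and known results in chromatic homotopy theory.

The class $r$ comes from a universal class on $K(\zz,3)$ which is known from
the work of Wilson and Tamanoi \cite{wil,tam}, and which appears for $PGL_p$ in
\cite{vis}. The action of a central subgroup on homology and its interaction
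with transfers is a standard tool in group cohomology \cite{bhe,car}.

\section{Induction systems}\label{systems}

A complex oriented ring spectrum is a homotopy associative ring spectrum $E$
with a ring map $MU\rarr E$. Subgroups of compact Lie groups are closed, and
$\tr_H^G\col E^*(BH)\rarr E^*(BG)$ is the Becker--Gottlieb transfer. Let
$F^sE^*(X)$ be the ideal of classes that vanish on the $(s-1)$-skeleton of $X$.

For a finite group $L$, let $I(L)\subset E^*(BL)$ be the sum of the images of
the transfers from proper subgroups. It is an ideal by Frobenius reciprocity.
We write $L^{(i)}$ for the terms of the derived series, with $L^{(0)}=L$.

Let $f\col L\rarr G$ be a homomorphism from a finite group, and let $H\leq G$.
The double coset formula \cite{fes}, \cite[IV]{lms}, applied to an $L$-cell
decomposition of $G/H$, gives
\begin{equation}\label{doublecoset}
 f^*\tr_H^Gy=\textstyle\sum_i n_i\,\tr_{L_i}^Lf_i^*y
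\end{equation}
for integers $n_i$, subgroups $L_i\leq L$, and homomorphisms
$f_i\col L_i\rarr H$.

We say that $E$ \emph{has norms} if it is given an $H_\infty$ or an
$H_\infty^2$ structure \cite{bmms}. The extended power construction then gives
maps $N_H^G$ for subgroups $H$ of finite index. They are defined on classes of
degree zero in the first case, and on classes of even degree in the second. We
use the following standard properties.
\begin{enumerate}
\item[(N1)] Norms are transitive. Moreover,
$f^*N_H^Gy=\prod_iN_{L_i}^Lf_i^*y$, where the product is over the orbits of $L$
on $G/H$. In particular, norms commute with inflation.
\item[(N2)] Let $M$ have index $p$ in a finite $p$-group $L$. Then $N_M^L$ is
additive modulo $I(L)$, and it carries $I(M)$ into $I(L)$.
\item[(N3)] In the same situation, $N_M^L$ carries $F^s$ into $F^{ps}$ for
$s\geq1$.
\end{enumerate}
The second part of (N2) holds because the norm of a transfer from $M_0<M$ is a
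sum of transfers from isotropy groups of the $L$-set $\mathrm{Map}_M(L,M/M_0)$,
and this set has no fixed points. Property (N3) holds because the $p$th
extended power of an $(s-1)$-connected based space is $(ps-1)$-connected.

\begin{defn}
An \emph{induction system} $S$ in $E$ assigns to each compact Lie group $G$ a
graded subring $S(G)\subset E^*(BG)$ containing $E^*$, in such a way that
pullbacks along homomorphisms and transfers preserve $S$. If $E$ has norms and
these preserve $S$, then $S$ is \emph{closed under norms}.
\end{defn}

\begin{lem}\label{length}
Let $L$ be a finite $p$-group. An irreducible complex representation of $L$ of
dimension $p^i$ is trivial on $L^{(i+1)}$.
\end{lem}
\begin{proof}
The representation is induced from a linear character $\lambda$ of a subgroup
$H$ of index $p^i$. There is a chain from $H$ to $L$ in which each subgroup is
normal of index $p$ in the next. Hence $L^{(i)}\leq H$, and the normal subgroup
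$L^{(i+1)}$ lies in the kernel of $\lambda$.
\end{proof}

Thus the finite $p$-subgroups of a closed subgroup of $U(m)$ have derived
length at most $1+\log_pm$.

\begin{defn}\label{bounded}
Let $d\geq1$. For a finite $p$-group $L$, let $q_i\col L\rarr L/L^{(d+i)}$ be
the projection, and put
\[
 T_d(L)=E^*+I(L)+\textstyle\sum_{i\geq0}q_i^*\,F^{p^i}E^*\bigl(B(L/L^{(d+i)})\bigr).
\]
For a compact Lie group $G$, let $S_d(G)$ consist of the classes $y\in E^*(BG)$
such that $f^*y\in T_d(L)$ for every homomorphism $f\col L\rarr G$ from a
finite $p$-group.
\end{defn}

Since $F^1$ is the augmentation ideal, $T_d(L)$ contains every class inflated
from $L/L^{(d)}$.

\begin{pro}\label{system}
The collection $S_d$ is an induction system, and it is closed under norms if
$E$ has norms. It contains all Chern classes of complex representations. It
contains $E^*(BK)$ whenever the finite $p$-subgroups of $K$ have derived length
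at most $d$.
\end{pro}
\begin{proof}
If $i\leq j$, then the product of the $i$th and the $j$th terms of the sum in
Definition \ref{bounded} lies in the $j$th term. So $T_d(L)$ and $S_d(G)$ are
subrings. Closure under pullback is part of the definition. Closure under
transfer follows from (\ref{doublecoset}), since a summand with $L_i\neq L$
lies in $I(L)$, and a summand with $L_i=L$ is a multiple of a pullback of $y$.
If $K$ is as in the statement, then every homomorphism $L\rarr K$ factors
through $L/L^{(d)}$. Hence $S_d(K)=E^*(BK)$.

The Euler class of an irreducible representation of $L$ of dimension $p^i$ is
inflated from a class in $F^{2p^i}E^*(B(L/L^{(d+i)}))$, by Lemma \ref{length}.
Euler classes are multiplicative, so $S_d$ contains all of them. We also have
\[
 c_j=\tr_{U(j)\times U(m-j)}^{U(m)}\,e(\mathbb{C}^j)
\]
in $MU^*(BU(m))$, because both sides restrict to the $j$th elementary symmetric
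function on a maximal torus. So $S_d$ contains all Chern classes.

It remains to consider norms. By (N1) it suffices to show that $N_M^L$ carries
$T_d(M)$ into $T_d(L)$ when $M$ has index $p$ in $L$. By (N2) we may treat the
summands of $T_d(M)$ one at a time and ignore $I(M)$. The norm of an element of
$E^*$ is inflated from the abelian group $L/M$, so it lies in $T_d(L)$. Now let
$y$ be inflated from a class of filtration $p^i$ on $M/M^{(d+i)}$. By (N1) and
(N3), its norm is inflated from a class of filtration $p^{i+1}$ on
$L/M^{(d+i)}$. Since $L^{(1)}\leq M$, we have $L^{(d+i+1)}\leq M^{(d+i)}$.
Hence the norm lies in the $(i+1)$st term of $T_d(L)$.
\end{proof}

\section{A family of $p$-groups}\label{groups}

In this section homology and cohomology have coefficients in $\ff$. Fix
$D\geq1$, put $k=2^D$, and let $V=\ff^6$. For $v\in V$ and $\phi\in V^*$ with
$\phi(v)=0$, let
\[
 g(v,\phi)=1+t\,v\otimes\phi\ \in\ GL_6\bigl(\ff[t]/(t^{k+1})\bigr).
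\]
Let $G=G_D$ be the group generated by these matrices. All its elements are
congruent to $1$ modulo $t$, so it is a finite $p$-group. Matrix multiplication
gives the following.
\begin{enumerate}
\item[(a)] The map $v\mapsto g(v,\phi)$ is a homomorphism on $\ker\phi$. The
map $\phi\mapsto g(v,\phi)$ is a homomorphism on the annihilator $v^\perp$ of
$v$.
\item[(b)] The elements $g(v,\phi)$ and $g(u,\psi)$ commute if
$\phi(u)=\psi(v)=0$.
\end{enumerate}

Write $x_{ij}(a)$ for the elementary matrices. The relation
$[x_{il}(a),x_{lj}(b)]=x_{ij}(ab)$, for distinct $i,j,l$, shows by induction
that $x_{ij}(t^{2^m})\in G^{(m)}$. Put
\[
 c=x_{12}(t),\qquad z=x_{23}(t^k),\qquad Z=\langle z\rangle,\qquad
 A=\langle c,z\rangle .
\]
Then $Z$ is central in $G$, it is contained in $G^{(D)}$, and
$A\cong\zz/p\times\zz/p$.

Let $Q_0$ and $Q_1$ be the first two Milnor primitives. Let $a,b\in H^1(A)$ be
the basis dual to $c,z$, and put $x=Q_0a$ and $y=Q_0b$.

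\begin{lem}\label{alpha}
There is a class $\alpha\in H^2(G)$ such that $Q_1Q_0\alpha$ restricts to
$\pm(xy^p-x^py)$ on $A$.
\end{lem}
\begin{proof}
Let $\tilde G$ be the group with the same generators over $\ff[t]/(t^{k+2})$.
The kernel of $\tilde G\rarr G$ consists of matrices $1+t^{k+1}X$, and these are
central. Push this extension out along the homomorphism
$1+t^{k+1}X\mapsto X_{13}$, and let $\alpha$ be the class of the result. The
lifts $x_{12}(t)$ and $x_{23}(t^k)$ of $c$ and $z$ have order $p$, and their
commutator is $x_{13}(t^{k+1})$. Hence $\alpha$ restricts to $\pm ab$. The
operations $Q_i$ are derivations that kill $x$ and $y$, and $Q_1a=x^p$ and
$Q_1b=y^p$. The formula follows.
\end{proof}

Fix a generator of $H_2(\zz/p)$. For an element $g$ of a group $L$ with
$g^p=1$, let $\epsilon(g)\in H_2(L)$ be the image of this generator under the
homomorphism that sends $1$ to $g$. We write $\tau_M\col H_*(L)\rarr H_*(M)$
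for the homology transfer to a subgroup $M$.

\begin{lem}\label{centralizer}
Let $M$ be normal of index $p$ in $L$, and let $g^p=1$. If $g$ commutes with an
element outside $M$, then $\tau_M\epsilon(g)=0$.
\end{lem}
\begin{proof}
If $g\notin M$, then the covering $BM\rarr BL$ pulls back to the universal
covering of $B\langle g\rangle$. So $\tau_M\epsilon(g)$ comes from $H_2$ of the
trivial group. If $g\in M$, choose $h\notin M$ commuting with $g$. Then
\[
 \tau_M\epsilon(g)=\textstyle\sum_{i=0}^{p-1}\epsilon(h^igh^{-i})=p\,\epsilon(g)=0
\]
in $H_2(M)$.
\end{proof}

\begin{lem}\label{polynomial}
Let $W$ be a finite $\ff$-vector space, let $\gamma\col W\rarr L$ be a
homomorphism, and let $M\leq L$. If $\tau_M\epsilon(\gamma(w))$ vanishes for all
$w$ outside a subspace $W_0$ of codimension at least $3$, then it vanishes for
all $w$.
\end{lem}
\begin{proof}
The map $\epsilon\col W\rarr H_2(W)$ is polynomial of degree at most $2$.
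Indeed, evaluation of a class in $H^2(W)$ on $\epsilon(w)$ is a linear function
of $w$ if $p$ is odd, and a quadratic form if $p=2$. So
$w\mapsto\tau_M\gamma_*\epsilon(w)$ is also polynomial of degree at most $2$.
Since $2<3(p-1)$, its sum over any affine subspace of dimension $3$ is zero.
Each point of $W_0$ lies on such a subspace that meets $W_0$ in no other point.
\end{proof}

No proper subgroup of $G$ contains all the generators. The next proof uses Lemma
\ref{polynomial} twice to spread the resulting vanishing to every generator.

\begin{pro}\label{vanishing}
For every maximal subgroup $M$ of $G$ and every generator $g(v,\phi)$ we have
$\tau_M\epsilon(g(v,\phi))=0$.
\end{pro}
\begin{proof}
Let $M$ be the kernel of $\mu\col G\rarr\ff$. Put
\[
 m(u,\psi)=\mu(g(u,\psi)),\qquad q(v,\phi)=\tau_M\epsilon(g(v,\phi)).
\]
We may assume that $v$ and $\phi$ are nonzero. By (a), the function $m(u,-)$ is
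a linear form on $u^\perp$. Call $u$ \emph{active} if this form is nonzero.

We first show that $q(-,\phi)=0$ if $\ker\phi$ contains an active vector $u$.
The form $m(u,-)$ is evaluation at a vector $u'\notin\langle u\rangle$. Let
$v\in\ker\phi$ lie outside $\langle u,u'\rangle$. Then
$u'\notin\langle u,v\rangle$, so there is a $\psi$ with $\psi(u)=\psi(v)=0$ and
$\psi(u')\neq0$. The element $g(u,\psi)$ is outside $M$, and it commutes with
$g(v,\phi)$ by (b). Hence $q(v,\phi)=0$ by Lemma \ref{centralizer}. Thus
$q(-,\phi)$ vanishes outside a subspace of dimension at most $2$ of the
$5$-dimensional space $\ker\phi$. It is zero by Lemma \ref{polynomial}.

Since $\mu\neq0$, there is a $\psi_0$ such that $m(-,\psi_0)$ is a nonzero
linear form on $\ker\psi_0$. This form is the restriction of some
$\psi_1\notin\langle\psi_0\rangle$. If $\phi\notin\langle\psi_0,\psi_1\rangle$,
then there is a vector $u$ with $\phi(u)=\psi_0(u)=0$ and $\psi_1(u)\neq0$. This
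vector is active, so $q(-,\phi)=0$. Hence, for each $v$, the function $q(v,-)$
vanishes outside a subspace of dimension at most $2$ of the $5$-dimensional
space $v^\perp$. It is zero by Lemma \ref{polynomial}.
\end{proof}

Let $\eta$ be a generator of $H_{2p}(Z)$. Put
$\xi_A=\epsilon(c)\times\eta\in H_{2p+2}(A)$, and let $\xi\in H_{2p+2}(G)$ be
its image.

\begin{pro}\label{xi}
The class $\xi$ has the following properties.
\begin{enumerate}
\item It maps to zero in $H_*(G/Z)$.
\item Its transfer to every proper subgroup of $G$ is zero.
\item $\langle Q_1Q_0\alpha,\xi\rangle\neq0$.
\end{enumerate}
\end{pro}
\begin{proof}
The map $A\rarr G/Z$ factors through $A/Z$, which gives (1). Lemma \ref{alpha}
gives (3), since $xy^p$ is nonzero on $\xi_A$ and $x^py$ is zero on it.

For (2) it suffices to consider a maximal subgroup $M$. It contains $Z$, because
$Z\leq G^{(1)}$. The multiplication $G\times Z\rarr G$ is a homomorphism, and it
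pulls the covering $BM\rarr BG$ back to $BM\times BZ\rarr BG\times BZ$. So
$\tau_M$ is a map of $H_*(Z)$-modules. By Proposition \ref{vanishing},
\[
 \tau_M\xi=\tau_M(\epsilon(c)\cdot\eta)=(\tau_M\epsilon(c))\cdot\eta=0.\qedhere
\]
\end{proof}

\section{Height at least two}\label{high}

We first lift $Q_1Q_0\alpha$ to cobordism. The following lemma is known
\cite{wil,tam}.

\begin{lem}\label{lift}
Let $G$ be a finite $p$-group and let $\alpha\in H^2(G;\ff)$. There is a class
$r\in MU^{2p+2}(BG)$ whose image in mod $p$ cohomology is $Q_1Q_0\alpha$.
\end{lem}
\begin{proof}
The class $Q_0\alpha$ is the reduction of a class in $H^3(BG;\zz_{(p)})$. Apply
the connecting map of the cofiber sequence
\[
 \Sigma^{2p-2}BP\langle1\rangle\rarr BP\langle1\rangle\rarr H\zz_{(p)}.
\]
This gives a class in $BP\langle1\rangle^{2p+2}(BG)$ that reduces to a unit
multiple of $Q_1Q_0\alpha$. Wilson's splitting theorem says that
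$BP^j(X)\rarr BP\langle1\rangle^j(X)$ is onto for every space $X$ and every
$j\leq2p+2$ \cite{wil}. So the class lifts to $BP$, and hence to $MU_{(p)}$. The
reduced integral homology of $BG$ is $p$-power torsion, so $MU$ and $MU_{(p)}$
have the same reduced cohomology on $BG$.
\end{proof}

The next result says that $\xi$ is an obstruction in every theory that sees a
height greater than one.

\begin{thm}\label{pairing}
Let $d\geq1$ and $G=G_{d+2}$. Let $r$ be obtained from Lemmas \ref{alpha} and
\ref{lift}. Let $E$ be a complex oriented ring spectrum with $K(n)_*E\neq0$ for
some $2\leq n\leq\infty$. There is a homomorphism $\ell$ from $E^*(BG)$ to an
$\ff$-vector space such that
\begin{enumerate}
\item $\ell$ factors through restriction to the $(2p+2)$-skeleton of $BA$,
\item $\ell$ vanishes on $T_d(G)$, and
\item $\ell$ is nonzero on the image of $r$.
\end{enumerate}
\end{thm}
\begin{proof}
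Let $h$ be the connective cover of $K(n)$. When $n$ is finite, the fiber of
$h\rarr H\ff$ is $\Sigma^{2p^n-2}h$. Since $n\geq2$, we have $2p+2\leq2p^n-2$.
Hence
\begin{equation}\label{range}
 \tilde h_{2p+2}(X)\rarr H_{2p+2}(X;\ff)
\end{equation}
is an isomorphism for every connected space $X$. This is also true for
$n=\infty$. Let $\hat\xi_A$ and $\hat\xi$ be the reduced classes that lift
$\xi_A$ and $\xi$. Define
\[
 \ell(w)=\langle w,\hat\xi\rangle\in\pi_*(E\wedge h).
\]
The target is a ring in which $p=0$. The class $\hat\xi$ is the image of
$\hat\xi_A$, and $\hat\xi_A$ comes from the $(2p+2)$-skeleton because $h$ is
connective. This gives (1).

By (\ref{range}) and Proposition \ref{xi}(1), the class $\hat\xi$ maps to zero
in $h_*(B(G/Z))$. So $\ell$ kills every class inflated from $G/Z$. Since
$Z\leq G^{(d+2)}$, this covers $E^*$ and the terms with $i\leq2$ in Definition
\ref{bounded}. The terms with $i\geq3$ lie in $F^{2p+3}$, because
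$p^3\geq2p+3$. So $\ell$ kills them by (1).

To finish the proof of (2), let $M$ be a maximal subgroup of $G$. The transfer
of $\hat\xi$ lies in
\[
 h_{2p+2}(BM)=\tilde h_{2p+2}(BM)\oplus\pi_{2p+2}h .
\]
Its first component is zero by (\ref{range}) and Proposition \ref{xi}(2). Its
second component is the image of $\hat\xi$ under the stable map
$BG_+\rarr BM_+\rarr S^0$. By naturality of the transfer this map factors
through $B(G/M)_+$, and hence through $B(G/Z)_+$. So the second component is
also zero. It follows that $\ell$ kills all transfers from $M$, and therefore
it kills $I(G)$.

Finally, the pairing of $r$ with $\hat\xi$ lies in $\pi_0(MU\wedge h)\cong\ff$.
It equals $\langle Q_1Q_0\alpha,\xi\rangle$, which is nonzero by Proposition
\ref{xi}(3). So the value of $\ell$ on the image of $r$ is a nonzero scalar
times the unit of $\pi_*(E\wedge h)$. This ring is nonzero, since it maps to
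$K(n)_*E$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $d\geq1$ bound the derived lengths of the finite $p$-subgroups of the
members of $\ccc$. Take $G$, $A$ and $r$ as in Theorem \ref{pairing}. By
Proposition \ref{system} we have $S(G)\subset S_d(G)\subset T_d(G)$. So $\ell$
vanishes on $S(G)$ and not on the image of $r$. The claim follows from Theorem
\ref{pairing}(1).
\end{proof}

\begin{rem}
For the image of $MU^*(BG)$ in mod $p$ cohomology, $2p+2$ is the first degree
in which Chern classes can fail to generate. A class $w\in MU^{2j}(BG)$ with
$j\geq1$ gives a map from $BG$ to the $(2j-1)$-connected cover of $BU$. The
$j$th Chern class of this map is $\pm(j-1)!$ times the cohomology class of $w$.
If $j\leq p$, then this factor is a unit modulo $p$. By Atiyah's completion
theorem \cite{ati}, the mod $p$ class of $w$ is then a polynomial in Chern
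classes of representations of $G$.
\end{rem}

\section{Height one}\label{low}

Condition (3) of Theorem \ref{main} makes sense for any spectrum. We call it
the \emph{Brauer property}. It passes to retracts, because maps of spectra
commute with pullbacks and transfers.

\begin{lem}\label{module}
Every $p$-complete $KU$-module $N$ has the Brauer property.
\end{lem}
\begin{proof}
Let $G$ be finite. By Atiyah's completion theorem \cite{ati}, the mod $p$
$K$-theory of $BG$ is finite in each degree and concentrated in even degrees,
and the map $R(G)\otimes\zz_p\rarr KU_p^0(BG)$ is onto. So the $p$-completion
of $KU\wedge BG_+$ is a finite free $KU_p$-module, and
\[
 N^*(BG)\cong N^*\otimes_{\zz_p}KU_p^0(BG).
\]
Induction of representations corresponds to the transfer. By Brauer's theorem,
$N^*(BG)$ is therefore generated by classes
$a\cdot\tr_H^G\lambda^*u=\tr_H^G\lambda^*(a\cdot u)$, where $a\in N^*$ and
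$u\in KU^0(BU(1))$ is the class of the universal line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Let $Y$ be the cofiber of a $v_1$-self map of the mod $p$ Moore
spectrum, and let $DY$ be its Spanier--Whitehead dual. The $p$-local ring
spectrum $E\wedge Y\wedge DY$ is $K(n)$-acyclic for all $0\leq n\leq\infty$. It
is zero by the nilpotence theorem \cite{hsm}, and so $E\wedge Y=0$. Hence $E/p$
is equivalent to its $v_1$-telescope, which is $K(1)$-local by the theorem of
Mahowald and Miller; see \cite{bou}. Since $E$ is $p$-complete, it is
$K(1)$-local. This is (2).

Assume (2). Then $E$ is a retract of $L_{K(1)}(MU\wedge E)$. Hovey and Sadofsky
proved that $L_{K(1)}BP$ is the $K(1)$-localization of a wedge of suspensions
of $E(1)$ \cite{hsa}. The spectrum $MU_{(p)}$ is a wedge of suspensions of $BP$,
and $E(1)$ is a retract of $KU_{(p)}$. So $E$ is a retract of
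$L_{K(1)}(KU\wedge X)$ for some spectrum $X$. Lemma \ref{module} gives (3).

Clearly (3) implies (4). By Lemma \ref{length}, Theorem \ref{obstruction}
applies to any finite set of compact Lie groups. So (4) implies (1).
\end{proof}

\section{Infinite loop spaces and Chow rings}\label{apps}

The splitting of Segal and Becker says that the infinite loop map
$Q(BU(1))\rarr BU$ has a homotopy section \cite{seg2,bec}. At greater heights
no compact Lie group can take the place of $U(1)$.

\begin{cor}
Let $E$ be a complex oriented ring spectrum with $K(n)_*E\neq0$ for some
$2\leq n\leq\infty$. Let $X$ be a finite disjoint union of classifying spaces of
compact Lie groups. No infinite loop map
\[
 Q(X_+)\rarr\Omega^\infty\Sigma^{2p+2}E
\]
has a homotopy section over the component of zero. In particular, this holds
with target $\Omega^\infty E_n$ for every $n\geq2$.
\end{cor}
\begin{proof}
The map corresponds to a class $w\in E^{2p+2}(X)$. Choose $d$ as in Proposition
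\ref{system} for the groups that occur in $X$, and take $G$, $r$ and $\ell$ from
Theorem \ref{pairing}. The class $r$ is reduced, so a section would express its
image as the pullback of $w$ along a stable map $BG_+\rarr X_+$.

The Segal conjecture, in the form proved in \cite{cls,msz}, identifies the group
of such stable maps with a completion of the group generated by transfers
followed by homomorphisms. The completion is at the augmentation ideal of the
Burnside ring of $G$. Since $G$ is a $p$-group, a power of this ideal is
divisible by $p$. Hence the pullback of $w$ lies in $S_d(G)+pE^*(BG)$. It is
killed by $\ell$, while the image of $r$ is not.
\end{proof}

Let $CH^*(BG)$ be Totaro's Chow ring of the classifying space over $\mathbb{C}$
\cite{tot}.

\begin{cor}
Let $K_1,\dots,K_s$ be complex linear algebraic groups. There are a finite
$p$-group $G$ and a class in $CH^{p+1}(BG)$ that cannot be obtained, by sums,
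products, pullbacks and transfers between finite groups, from Chern classes and
classes pulled back from the $CH^*(BK_i)$.
\end{cor}
\begin{proof}
Le $E=H\ff$. Choose $d$ to bound the derived lengths of the finite
$p$-subgroups of the $K_i$, and let $G=G_{d+2}$. The cycle map commutes with the
listed operations. By Proposition \ref{system}, it sends every class obtained in
this way into $S_d(G)$.

By the Beilinson--Lichtenbaum comparison \cite{vo2}, the class $\alpha$ lifts to
the motivic cohomology group $H^{2,2}(BG;\ff)$. The motivic operations $Q_0$ and
$Q_1$ have bidegrees $(1,0)$ and $(2p-1,p-1)$, and they realize to the
topological operations \cite{vo1}. Hence $Q_1Q_0\alpha$ lifts to
\[
 H^{2p+2,p+1}(BG;\ff)=CH^{p+1}(BG)/p .
\]
It does not lie in $S_d(G)$, by Theorem \ref{pairing}.
\end{proof}

\begin{rem}\label{scope}
Our class $r$ is a characteristic class of a central extension of $G$. One may
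ask whether a Brauer theorem can be recovered by admitting the characteristic
classes of all projective representations. The groups $PU(m)$ contain finite
$p$-groups of unbounded derived length, so Theorem \ref{obstruction} does not
apply to this family. We leave this question open.
\end{rem}

\end{document}
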